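# A sandwich proof of Lessa's entropy and dimension theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lessa studied the conditional measures of a stationary measure on the flag manifold along the circles obtained by forgetting one subspace. He proved that their entropy is at most the corresponding gap between Lyapunov exponents, and that they are exact dimensional, with dimension equal to entropy divided by gap. We give one short proof of both theorems under his hypotheses. Each of the two dimension bounds follows from Birkhoff's theorem and Markov's inequality for a likelihood ratio. We use no covering lemma, differentiation theorem or maximal function, and none of the ergodic theorems of Maker, Kingman or Oseledets.

## 1. Introduction

### The theorem

Let $G=\mathrm{GL}(\mathbb R^d)$, and let $X$ be the space of complete flags $x=(S_0,\dots,S_d)$ in $\mathbb R^d$. Fix $1\le i\le d-1$, and let $p:X\to Y$ be the map that forgets $S_i$. The fibre $X_y=p^{-1}(y)$ is the projective line of the Euclidean plane $S_{i+1}/S_{i-1}$. With the angle as distance, it is a circle of length $\pi$. We write $B(x,r)$ for the closed ball in the fibre through $x$.

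Let $\mu$ be a probability on $G$ for which the logarithms of all singular values are integrable. Let $\nu$ be a stationary probability on $X$, that is, $\mu*\nu=\nu$. Put $\tau=p_*\nu$ and disintegrate $\nu=\int\nu_y\,d\tau(y)$. The Lyapunov exponents are defined by
$$\chi_1+\dots+\chi_j=\iint\log|{\det}_{S_j}a|\,d\mu(a)\,d\nu(x),$$
where $|{\det}_Sa|$ is the Jacobian of $a$ restricted to $S$. Put $\chi=\chi_i-\chi_{i+1}$. Let $A$ and $F$ be independent with laws $\mu$ and $\nu$, and put $F_i=p(F)$.

**Theorem** (Lessa [Le, Theorems 1 and 2]). *Suppose that $\nu$ is the only stationary probability with projection $\tau$.*

1. *Almost surely $A\nu_{F_i}\ll\nu_{AF_i}$, and*
$$0\le\kappa:=\mathbb E\log\frac{dA\nu_{F_i}}{d\nu_{AF_i}}(AF)\le\chi .$$
*Moreover, $\kappa=0$ if and only if $A\nu_{F_i}=\nu_{AF_i}$ almost surely.*

2. *If in addition $\nu$ is ergodic and $\kappa>0$, then for $\tau$-a.e. $y$ and $\nu_y$-a.e. $x$,*
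$$\lim_{r\to0}\frac{\log\nu_y(B(x,r))}{\log r}=\frac\kappa\chi .$$

### Previous proofs

For $d=2$ the theorem is due to Ledrappier [L1] and, for exact dimensionality, to Hochman and Solomyak [HS].

Lessa proves part 1 by perturbing the walk with Brownian motion and passing to the limit in conditional mutual information. For part 2 he uses part 1, Oseledets' theorem, differentiation of measures, an $L\log L$ maximal inequality, and two applications of Maker's theorem. Ledrappier and Lessa [LL1, LL2] extend this scheme to other fibrations.

The most streamlined proof I know for general driving measures is Mukherjee's [M]. It treats $C^1$ diffeomorphisms with a single negative exponent, and extends to skew products over an ergodic base. It takes absolute continuity and finiteness of entropy from an inequality of Crauel [C], which extends one of Ledrappier [L2]. It then uses Kingman's theorem, Besicovitch's covering and differentiation theorems, and a Maker argument. Related results for discrete driving measures are in [HJX] and [BRH].

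The proofs in [Le], [LL1] and [M] share a plan. One first shows that the entropy is finite. One then writes the mass of a small ball as a telescoping product of ratios of masses. Finally one shows that these ratios converge to Radon–Nikodym derivatives, with enough domination to average them along an orbit.

### What is new

Our contribution is a proof that needs none of these three steps.

For the lower bound on dimension, we replace the Radon–Nikodym derivative by an arbitrary Lipschitz test function, normalized in the *group* variable. Its product along the past is almost constant on a small ball, and its integral over the fibre is a martingale of mean one. This bounds the mass of the ball. Optimizing over test functions gives absolute continuity, finiteness of entropy and the sharp lower bound at once. The upper bound is a first moment estimate on a single explicit arc.

Beyond basic measure theory, we use only Birkhoff's theorem and the standard fact that an ergodic stationary measure defines an ergodic process. Uniqueness enters only in the last step of part 1.

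Several ideas are borrowed. The model is Algoet and Cover's sandwich proof of the Shannon–McMillan–Breiman theorem [AC], which is the source of Lemma 1. Lemma 2 is one half of the Donsker–Varadhan variational formula [DV]. Both are proved below. Deducing an entropy inequality from a dimension estimate goes back to [L2]. The upper bound is in the spirit of Le Prince [LP], and the final averaging is in the spirit of Furstenberg [F].

## 2. Preliminaries

Until uniqueness is invoked in Section 5, $\nu$ is any stationary probability. We write $P(u)$ for $\int u\,dP$.

### Two general lemmas

**Lemma 1.** *If $Z_n\ge0$ and $\mathbb EZ_n\le1$ for all $n$, then almost surely $Z_n\le n^2$ for all large $n$.*

*Proof.* Markov's inequality gives $\mathbb P(Z_n>n^2)\le n^{-2}$. Apply the Borel–Cantelli lemma. ∎

**Lemma 2.** *Let $P,Q$ be Borel probabilities on a metric space. Suppose that*
$$P(\varphi)-\log Q(e^\varphi)\le C<\infty$$
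*for every bounded Lipschitz $\varphi$. Then $P=fQ$ for a density $f$ with $\log f\in L^1(P)$ and $0\le P(\log f)\le C$. Moreover, $P(\log f)=0$ if and only if $P=Q$.*

*Proof.* Every bounded Borel function is a $(P+Q)$-a.e. limit of uniformly bounded Lipschitz functions. So the hypothesis holds for all bounded Borel $\varphi$. If $Q(E)=0$, taking $\varphi=t1_E$ and $t\to\infty$ gives $P(E)=0$. Thus $P=fQ$.

Let $\varphi_t$ be $\log f$ truncated to $[-t,t]$, and let $t\to\infty$. Since $e^{\varphi_t}\le1+f$, we have $Q(e^{\varphi_t})\to1$. Since $P(\log^-f)=Q(f\log^-f)\le1$, we have $P(\varphi_t)\to P(\log f)$. Hence $P(\log f)\le C$. Finally, $P(\log f)=Q(f\log f-f+1)$, and this integrand is nonnegative and vanishes only where $f=1$. ∎

### The action on a fibre

For $g\in G$ and $x\in X$ put
$$\ell(g,x)=\log\frac{|{\det}_{S_i}g|^2}{|{\det}_{S_{i-1}}g|\,|{\det}_{S_{i+1}}g|},\qquad N(g)=\|g\|\,\|g^{-1}\|\ge1 .$$
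The function $\ell$ is continuous and satisfies the cocycle identity $\ell(gh,x)=\ell(g,hx)+\ell(h,x)$. By definition, $\iint\ell\,d\mu\,d\nu=\chi$.

Let $T:S_{i+1}/S_{i-1}\to gS_{i+1}/gS_{i-1}$ be the map induced by $g$. In orthonormal bases whose first vectors span the lines $x$ and $gx$,
$$T=\begin{pmatrix}\alpha&\beta\\0&\gamma\end{pmatrix},\qquad |\alpha|=\frac{|{\det}_{S_i}g|}{|{\det}_{S_{i-1}}g|},\qquad|\gamma|=\frac{|{\det}_{S_{i+1}}g|}{|{\det}_{S_i}g|}.$$
So $e^{\ell(g,x)}=|\alpha/\gamma|$. Since $\|T^{\pm1}\|\le\|g^{\pm1}\|$, we get $|\ell(g,x)|\le\log N(g)$ and $|\beta/\alpha|\le N(g)$.

The line $x'$ spanned by $(u,1)$ has $\cot\operatorname{dist}(x,x')=|u|$. Its image is spanned by $((\alpha u+\beta)/\gamma,1)$. Therefore the fibre map $g$ has derivative of absolute value $e^{-\ell(g,x)}$ at $x$, and for $x'\ne x$,
$$\cot\operatorname{dist}(gx,gx')\le e^{\ell(g,x)}\big(\cot\operatorname{dist}(x,x')+N(g)\big).\tag{1}$$

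Let $s\ge1$ be the ratio of the singular values of $T$, and let $\theta$ be the angle between $x$ and a most expanded direction. As $|\alpha/\gamma|=\alpha^2/|\det T|$, we also have
$$e^{\ell(g,x)}=s\cos^2\theta+s^{-1}\sin^2\theta .\tag{2}$$

### The stationary process

We index the stationary random walk so that $n>0$ is the past. Thus $(A_n,x_n)_{n\in\mathbb Z}$ is a stationary sequence with $x_{n-1}=A_nx_n$, and for $m\le n$ the variables $A_m,\dots,A_n,x_n$ are independent with laws $\mu,\dots,\mu,\nu$. This sequence exists by Kolmogorov's extension theorem. It is ergodic if $\nu$ is [V, Chapter 5]. We take $(A,F)=(A_1,x_1)$.

For $n\ge0$ put
$$y_n=p(x_n),\qquad g_n=A_1\cdots A_n,\qquad\mathcal G_n=\sigma(A_1,\dots,A_n,y_n)=\sigma(A_1,\dots,A_n,y_0),$$
so that $x_0=g_nx_n$. Let $\mu_y$ be the conditional law of $A_1$ given $y_0=y$. The vector $(A_1,\dots,A_n)$ is independent of $(A_{n+1},x_n)$. For this pair, conditioning on $\mathcal G_n$ is therefore the same as conditioning on $y_n$. Hence
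$$\text{given }\mathcal G_n,\quad A_{n+1}\text{ has law }\mu_{y_n}\quad\text{and}\quad x_0\text{ has law }g_n\nu_{y_n}.\tag{3}$$

Let $L_n=\ell(g_n,x_n)=\sum_{k=1}^n\ell(A_k,x_k)$. By Birkhoff's theorem, $L_n/n$ converges almost surely to an integrable random variable $\chi_*$. Put
$$\lambda=\max(\chi_*,0).$$

**Lemma 3.** *Almost surely, for every $c>\lambda$ and all large $n$,*
$$\operatorname{dist}(g_k^{-1}x,x_k)\le1/n\qquad\text{for all }x\in B(x_0,e^{-cn})\text{ and }0\le k\le n.$$

*Proof.* We may assume $x\ne x_0$. Put $u_k=\cot\operatorname{dist}(g_k^{-1}x,x_k)$. By (1),
$$e^{L_{k-1}}u_{k-1}\le e^{L_k}u_k+e^{L_k}N(A_k).$$
Let $R_n$ be the maximum of $1$ and the numbers $e^{L_j}N(A_j)$ for $1\le j\le n$. Summing the inequalities gives
$$\cot(e^{-cn})\le u_0\le R_n(u_k+n)\qquad(0\le k\le n).$$
Since $\log N$ is $\mu$-integrable, $\log N(A_j)=o(j)$ almost surely, so $R_n\le e^{\lambda n+o(n)}$. Thus $\cot(e^{-cn})/R_n\ge2n$ for large $n$. Then $u_k\ge n$, which gives the claim. ∎

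### Local dimensions

Let $\underline D$ and $\overline D$ be the lower and upper limits of $\log\nu_{y_0}(B(x_0,r))/\log r$ as $r\to0$. By monotonicity in $r$, they can be computed along any sequence $r=Ke^{-cn}$ with $K,c>0$. Almost surely
$$0\le\underline D\le\overline D\le1.\tag{4}$$
Indeed, cutting $X_y$ into $M_n=\lceil\pi e^n\rceil$ equal arcs shows that $\int\nu_y(B(x,e^{-n}))^{-1}d\nu_y(x)\le M_n$. By Lemma 1, $\nu_{y_0}(B(x_0,e^{-n}))\ge1/(n^2M_n)$ for large $n$.

## 3. The lower bound

Define probabilities $P$ and $Q$ on $G\times X$ by
$$\begin{aligned}
P(u)&=\mathbb E\int u(A_1,x)\,d(A_1\nu_{y_1})(x)=\mathbb E\,u(A_1,x_0),\\
Q(u)&=\mathbb E\int u(A_1,x)\,d\nu_{y_0}(x)=\iint u(a,x)\,d\mu_{p(x)}(a)\,d\nu(x).
\end{aligned}$$
Give $G\times X$ the metric $\|a-a'\|+\max_j\|\Pi_{S_j}-\Pi_{S'_j}\|$, where $\Pi_S$ is the orthogonal projection onto $S$. For $x,x'$ in the same fibre, the second term equals $\sin\operatorname{dist}(x,x')$.

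**Proposition 4.** *Every bounded Lipschitz function $\varphi$ on $G\times X$ satisfies*
$$P(\varphi)-\log Q(e^\varphi)\le\mathbb E[\lambda\underline D].$$

*Proof.* Put
$$\psi(a,x)=\varphi(a,x)-\log\int e^{\varphi(b,x)}\,d\mu_{p(x)}(b).$$
This bounded Borel function has three properties.

* (a) $\int e^{\psi(a,x)}\,d\mu_{p(x)}(a)=1$ for every $x$.
* (b) $|\psi(a,x)-\psi(a,x')|\le K\operatorname{dist}(x,x')$ for $x,x'$ in the same fibre, with $K=2\operatorname{Lip}(\varphi)$. This holds because $\mu_{p(x)}=\mu_{p(x')}$.
* (c) $P(\psi)\ge P(\varphi)-\log Q(e^\varphi)$, by Jensen's inequality for $\nu$.

For $x\in X_{y_0}$ define
$$W_n(x)=\exp\sum_{k=0}^{n-1}\psi(A_{k+1},g_k^{-1}x),\qquad Z_n=\int W_n\,d\nu_{y_0}.$$
Every such $x$ has $p(g_n^{-1}x)=y_n$. So (3) and (a) give
$$\mathbb E[Z_{n+1}\mid\mathcal G_n]=\int W_n(x)\int e^{\psi(a,g_n^{-1}x)}\,d\mu_{y_n}(a)\,d\nu_{y_0}(x)=Z_n .$$
Hence $\mathbb EZ_n=Z_0=1$.

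By Birkhoff's theorem,
$$\frac1n\log W_n(x_0)=\frac1n\sum_{k=0}^{n-1}\psi(A_{k+1},x_k)\longrightarrow\psi_*\quad\text{a.s.},\qquad\mathbb E\psi_*=P(\psi).$$
Fix an outcome for which this limit and the conclusions of Lemmas 1 and 3 hold, and let $c>\lambda$. For large $n$, Lemma 3 and (b) give $W_n\ge e^{-K}W_n(x_0)$ on $B(x_0,e^{-cn})$. Therefore
$$e^{-K}\,W_n(x_0)\,\nu_{y_0}\big(B(x_0,e^{-cn})\big)\le Z_n\le n^2 .$$
Taking logarithms, dividing by $n$ and letting $n\to\infty$ gives $\psi_*\le c\underline D$. Now let $c\downarrow\lambda$, take expectations, and use (c). ∎

By (4), $\mathbb E[\lambda\underline D]\le\mathbb E\lambda<\infty$. So Lemma 2 applies, and $P=fQ$ for a Borel function $f:G\times X\to[0,\infty)$.

The pair $(a,y)=(a,p(x))$ has the same law under $P$ and $Q$. Given this pair, $x$ has law $a\nu_{a^{-1}y}$ under $P$ and law $\nu_y$ under $Q$. By uniqueness of disintegration,
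$$A_1\nu_{y_1}=f(A_1,\cdot)\,\nu_{y_0}\quad\text{almost surely}.\tag{5}$$
Thus $\kappa$ is well defined and equals $P(\log f)$. Lemma 2 gives $\log f\in L^1(P)$ and
$$0\le\kappa\le\mathbb E[\lambda\underline D],\qquad\qquad\kappa=0\iff A_1\nu_{y_1}=\nu_{y_0}\ \text{a.s.}\tag{6}$$

## 4. The upper bound

By stationarity we can iterate (5). This gives
$$g_n\nu_{y_n}=f_n\,\nu_{y_0},\qquad\text{where}\quad f_n(x)=\prod_{k=0}^{n-1}f(A_{k+1},g_k^{-1}x).$$
By Birkhoff's theorem, $\frac1n\log f_n(x_0)$ converges almost surely to a random variable $\kappa_*$ with $\mathbb E\kappa_*=\kappa$.

**Proposition 5.** *Almost surely $\lambda\overline D\le\kappa_*$.*

*Proof.* Fix a rational number $c$, of either sign, and put
$$J_n=g_n\{x\in X_{y_n}:\ell(g_n,x)\ge cn\}.$$
By (2), the set in braces is an arc, possibly empty or the whole circle. On it, the derivative of $g_n$ has absolute value at most $e^{-cn}$. So $J_n$ is an arc of length at most $\pi e^{-cn}$.

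The arc $J_n$ and the function $f_n$ are determined by $\mathcal G_n$. By (3), the law of $x_0$ given $\mathcal G_n$ is $f_n\nu_{y_0}$. In particular, $f_n(x_0)\,\nu_{y_0}(J_n)>0$ almost surely on the event $\{x_0\in J_n\}$. With the convention $0/0=0$,
$$\mathbb E\left[\frac{1_{J_n}(x_0)}{f_n(x_0)\,\nu_{y_0}(J_n)}\,\middle|\,\mathcal G_n\right]=\frac{\nu_{y_0}(J_n\cap\{f_n>0\})}{\nu_{y_0}(J_n)}\le1 .$$

On the event $\{c<\chi_*\}$ we have $x_0\in J_n$ for all large $n$. By Lemma 1, almost surely on this event,
$$\nu_{y_0}\big(B(x_0,\pi e^{-cn})\big)\ge\nu_{y_0}(J_n)\ge\frac1{n^2f_n(x_0)}\qquad\text{for all large }n.$$
The left side is at most $1$, so $\kappa_*\ge0$. If $c>0$, we also get $c\overline D\le\kappa_*$. Almost surely these conclusions hold for every rational $c<\chi_*$. Together they give $\max(\chi_*,0)\,\overline D\le\kappa_*$. ∎

## 5. Proof of the theorem

By (6) and Proposition 5,
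$$\kappa\le\mathbb E[\lambda\underline D]\le\mathbb E[\lambda\overline D]\le\mathbb E\kappa_*=\kappa .$$
The three integrands are ordered pointwise and have the same finite mean. So for every stationary $\nu$,
$$\boxed{\ \lambda\,\underline D=\lambda\,\overline D=\kappa_*\quad\text{almost surely.}\ }\tag{7}$$

**Part 2.** If $\nu$ is ergodic, then $\kappa_*=\kappa$ and $\lambda=\max(\chi,0)$. If also $\kappa>0$, then (7) forces $\chi>0$ and $\underline D=\overline D=\kappa/\chi$ almost surely. Since $x_0$ has law $\int\nu_y\,d\tau(y)$, this is part 2.

**Part 1.** By (4), (5) and (6), it remains only to show that $\mathbb E\lambda\le\chi$. This is where we use uniqueness.

Let $\eta_y$ be normalized arc length on $X_y$. By (2), $\log s+\log\cos^2\theta\le\ell\le\log s$. The mean of $\log\cos^2\theta$ over the circle is $-\log4$. Hence
$$\max(\ell(g,x),0)\le\log s\le\log4+\int\ell(g,\cdot)\,d\eta_{p(x)}.\tag{8}$$

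Put $\eta=\int\eta_y\,d\tau(y)$ and $m_n=\frac1n\sum_{k=0}^{n-1}\mu^{*k}*\eta$. Since $\tau$ is stationary, each $m_n$ projects to $\tau$. Also $\mu*m_n-m_n=(\mu^{*n}*\eta-\eta)/n\to0$. So every weak limit point of $(m_n)$ is stationary and projects to $\tau$. By uniqueness and compactness of $X$, $m_n\to\nu$ weakly.

The function $h(x)=\int\ell(a,x)\,d\mu(a)$ is continuous by dominated convergence. The pair $(g_n,y_n)$ has law $\mu^{*n}\otimes\tau$. So (8) and the cocycle identity give
$$\mathbb E\max(L_n,0)\le\log4+\iint\ell\,d\mu^{*n}\,d\eta=\log4+n\,m_n(h).$$
Divide by $n$ and apply Fatou's lemma:
$$\mathbb E\lambda\le\lim_{n\to\infty}m_n(h)=\nu(h)=\chi .$$
This completes the proof. ∎

**Remark.** Part 2, the absolute continuity (5) and the identity (7) were proved without uniqueness; compare [M]. Uniqueness cannot simply be dropped from the inequality $\kappa\le\chi$. For $d=2$, $\mu=\delta_{\operatorname{diag}(1,2)}$ and $\nu=\delta_{\mathbb Re_1}$, one has $\kappa=0$ and $\chi=-\log2$.
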